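\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newcommand\F{\mathbb F}
\newcommand\M{\mathcal M}
\newcommand\rank{\operatorname{\bf rank}}
\newcommand\val{\operatorname{val}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\spn[1]{\langle#1\rangle}
\newcommand\abs[1]{\lvert#1\rvert}
\begin{document}
\title{Branch-width and the Tutte Polynomial of Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, under the Exponential Time Hypothesis, the bases of an $n$-element binary matroid of branch-width $k$ cannot be counted in time $2^{o(k^2)}n^{O(1)}$. The same tight bound holds for evaluating the Tutte polynomial at every rational point $(x,y)$ with $(x-1)(y-1)\notin\{1,2,4,\ldots\}$, while at the remaining points a single-exponential dependence on $k$ suffices. For path-width, we show that $2^{k^2/4}$ is optimal under the Strong Exponential Time Hypothesis. We also prove that the exponent is subquadratic in every proper minor-closed class of binary matroids.
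\end{abstract}

\section{Introduction}\label{sec:intro}

The Tutte polynomial $T(M;x,y)$ of a matroid $M$ encodes the numbers of its bases, independent sets and spanning sets. It also specializes to the chromatic polynomial of a graph and to the weight enumerator of a linear code. Jaeger, Vertigan, and Welsh~\cite{JVW1990} showed that its evaluation is \#P-hard at most points, already for graphs. On inputs of bounded width, however, the whole polynomial can be computed in polynomial time.

How must the running time depend on the width? For graphs this is well understood. Andrzejak~\cite{Andrzejak1998} and Noble~\cite{Noble1998} gave algorithms for graphs of bounded tree-width. Mannens and Nederlof~\cite{MN2023} classified the integer points: for tree-width $k$, each of them is polynomial-time computable or, under the Exponential Time Hypothesis (ETH), has optimal dependence $2^{\Theta(k)}$ or $2^{\Theta(k\log k)}$.

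Hlin\v{e}n\'y~\cite{Hlineny2006} extended the algorithms to matroids of bounded branch-width represented over a finite field. The partitions of a separator are now replaced by the subspaces of a vector space. For an $n$-element binary matroid of branch-width $k$, dynamic programming of this kind takes time
\begin{equation}\label{eq:upper}
 2^{O(k^2)}n^{O(1)}.
\end{equation}
In the other direction, Bj\"orklund and Kaski~\cite{BK2021} proved that, under the counting version of ETH, the Tutte polynomial of a binary matroid of rank $k$ with $k^{O(1)}$ elements cannot be computed in time $k^{o(k)}$. Their theorem, like the results for graphs, rules out the running time
\begin{equation}\label{eq:lower}
 2^{o(k\log k)}n^{O(1)}.
\end{equation}
To our knowledge, no stronger lower bound was known. For the number of bases, graphs give no lower bound at all, because spanning trees are counted by a determinant.

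We close the gap between \eqref{eq:upper} and \eqref{eq:lower} by showing that the \emph{quadratic} exponent is necessary. Moreover, we determine exactly at which rational points, and in which minor-closed classes, it is necessary.

\medskip

Here is a list of the results, with the algorithms first. We call a rational point $(x,y)$ \emph{special} if $(x-1)(y-1)=2^j$ for some integer $j\ge0$. The other terms are defined in Section~\ref{sec:def}. Throughout the list, $M$ is a binary matroid with $n$ elements.

\begin{itemize}
\item Theorem~\ref{thm:general}: From an ordering (resp.\ a branch-decomposition) of width $k$, the Tutte polynomial of $M$ can be computed in time
\[ 2^{k^2/4}n^{O(1)}\qquad(\text{resp. } 2^{k^2/2}n^{O(1)}).\]
\item Theorem~\ref{thm:special}: If $(x,y)$ is special and $M$ has branch-width $k$, then $T(M;x,y)$ can be computed in time
\[ 2^{O(k)}n^{O(1)}.\]
\item Theorem~\ref{thm:minor}: If $M$ has branch-width $k$ and excludes a fixed binary matroid as a minor, then its Tutte polynomial can be computed in time
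\[ 2^{O(k^{3/2}\log k)}n^{O(1)}.\]
\item Theorem~\ref{thm:main}: If $(x,y)$ is not special, then, even from an ordering of width $k$, the value $T(M;x,y)$ cannot be computed in time
\[ 2^{o(k^2)}n^{O(1)}\qquad(\text{resp. } 2^{(1/4-\varepsilon)k^2}n^{O(1)}\text{ with }\varepsilon>0)\]
unless ETH (resp.\ the Strong Exponential Time Hypothesis) fails. This applies in particular to the number of bases.
\end{itemize}

The first two theorems follow from known methods~\cite{Hlineny2006,Greene1976}. We include their short proofs because we need the stated running times. The main result is Theorem~\ref{thm:main}. Its proof stores a square matrix of Boolean variables in a subspace. This idea was used by Bergougnoux, Korhonen, and Nederlof~\cite{BKN2023} to obtain a quadratic exponent for Independent Set parameterized by rank-width. Interpolation by parallel elements is used as in~\cite{JVW1990}. What remains is to make the Tutte polynomial check clauses against such a subspace. For bases, we do this with a signed gadget that tests whether given vectors lie in the subspace without changing it.

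\section{Definitions}\label{sec:def}

All vector spaces and matrices are over $\F=\mathrm{GF}(2)$. We write $V^*$ for the dual of a space $V$ and $\GL_s$ for the set of nonsingular $s\times s$ matrices, and we put $0^0=1$. Basic facts on matroids can be found in Oxley~\cite{Oxley2011}.

\paragraph{Binary matroids.}
A \emph{binary matroid} $M$ is given by a finite family $E$ of vectors, with repetitions allowed. For $X\subseteq E$, we write $\spn X$ for its span and $r(X)=\dim\spn X$. A binary matroid determines which subsets of $E$ have sum zero, since these are the disjoint unions of circuits. A minor-closed class of binary matroids is \emph{proper} if it omits some binary matroid. Classes are closed under isomorphism.

For a matrix $A$ with row set $R$ and column set $C$, let $M(A)$ be the matroid on $R\cup C$ given by the columns of $(I\mid A)$. Every binary matroid has this form. A set $B$ is a basis of $M(A)$ if and only if the submatrix $A[R\setminus B,C\cap B]$ is square and nonsingular, where the empty matrix counts as nonsingular.

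\paragraph{Branch-width and path-width.}
The \emph{boundary} of $X\subseteq E$ is the space $\partial X=\spn X\cap\spn{E\setminus X}$, and $\lambda(X)$ is its dimension. In $M(A)$ we have
\begin{equation}\label{eq:lambda}
 \lambda(X)=\rank A[R\cap X,C\setminus X]+\rank A[R\setminus X,C\cap X].
\end{equation}
A \emph{branch-decomposition} is a tree with leaf set $E$ whose other vertices have degree $3$. Its \emph{width} is the largest $\lambda(X)$, where $X$ is the set of leaves on one side of an edge. The \emph{width} of a linear ordering of $E$ is the largest $\lambda(X)$, where $X$ is an initial segment. The minimum widths are the \emph{branch-width} and the \emph{path-width}, respectively. (Some authors add $1$, which does not affect our results.)

An ordering of width $k\ge1$ gives a branch-decomposition of width at most $k$. For a matroid of branch-width $k$, the algorithm of Oum and Seymour~\cite{OS2006} finds a branch-decomposition of width $O(k)$ in time $2^{O(k)}n^{O(1)}$.

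\paragraph{Tutte polynomial.}
The \emph{Tutte polynomial} of $M$ is
\[ T(M;x,y)=\sum_{S\subseteq E}(x-1)^{r(E)-r(S)}(y-1)^{\abs S-r(S)}.\]
The number of bases is $T(M;1,1)$. With $Q=(x-1)(y-1)$, we have
\begin{equation}\label{eq:cluster}
 (y-1)^{r(E)}\,T(M;x,y)=\sum_{S\subseteq E}Q^{r(E)-r(S)}(y-1)^{\abs S}.
\end{equation}
The dual matroid $M^*$ can be constructed in polynomial time. It has the same function $\lambda$ and satisfies $T(M^*;x,y)=T(M;y,x)$.

\paragraph{Formulas.}
An \emph{$s$-formula} is a conjunction of distinct clauses, each a disjunction of exactly $s$ literals, which may repeat. We use the hypotheses of Impagliazzo and Paturi~\cite{IP2001}. ETH says that for some $\delta>0$, satisfiability of $3$-formulas with $N$ variables cannot be decided in time $O(2^{\delta N})$. The Strong Exponential Time Hypothesis (SETH) says that for every $\delta<1$ there is $s$ such that satisfiability of $s$-formulas cannot be decided in time $O(2^{\delta N})$.

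If a formula has $a^2$ variables, we view an assignment as an $a\times a$ matrix. The variable in the $t$-th literal of a clause $D$ is then the entry in row $i(D,t)$ and column $j(D,t)$.

\section{Subspaces of a boundary}\label{sec:dp}

For $X\subseteq E$, let
\[ \pi(X)=\abs{\{\spn S\cap\partial X : S\subseteq X\}}.\]
This quantity controls the cost of dynamic programming. We root a branch-decomposition by subdividing an edge, and identify each node with the set of leaves below it.

\begin{LEM}\label{lem:dp}
Given a rooted branch-decomposition of $M$, the Tutte polynomial of $M$ can be computed in time $n^{O(1)}\max\pi(X_1)\pi(X_2)$, where the maximum is over all pairs of siblings $X_1,X_2$.
\end{LEM}
\begin{proof}
For each node $X$ and each space $F$ counted by $\pi(X)$, we store the number of sets $S\subseteq X$ of each size and rank with $\spn S\cap\partial X=F$. Spaces are identified by their reduced echelon bases. The tables at the leaves are immediate, and the table at the root determines the Tutte polynomial.

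Let $X$ have children $X_1,X_2$, let $S_i\subseteq X_i$, and let $F_i=\spn{S_i}\cap\partial X_i$. Every vector of $\spn{S_1}\cap\spn{S_2}$ lies in both $\partial X_1$ and $\partial X_2$. Hence
\[ r(S_1\cup S_2)=r(S_1)+r(S_2)-\dim(F_1\cap F_2).\]
Suppose that $u_i\in\spn{S_i}$ and $u_1+u_2\in\partial X$. Then $u_1\in\spn{X_2}+\spn{E\setminus X}=\spn{E\setminus X_1}$, so $u_1\in F_1$. Likewise $u_2\in F_2$. Therefore
\begin{equation}\label{eq:merge}
 \spn{S_1\cup S_2}\cap\partial X=(F_1+F_2)\cap\partial X.
\end{equation}
So the table of $X$ is obtained by going through all pairs of entries of the tables of its children.
\end{proof}

\begin{THM}\label{thm:general}
The Tutte polynomial of an $n$-element binary matroid can be computed in time $2^{k^2/4}n^{O(1)}$ from an ordering of width $k$, and in time $2^{k^2/2}n^{O(1)}$ from a branch-decomposition of width $k$.
\end{THM}
\begin{proof}
The space $\F^k$ has at most $4\cdot2^{d(k-d)}$ subspaces of dimension $d$. Thus $\pi(X)\le4(k+1)2^{k^2/4}$ when $\lambda(X)\le k$, and we apply Lemma~\ref{lem:dp}. For an ordering we add the elements one at a time, so that $\abs{X_2}=1$ and $\pi(X_2)\le2$.
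\end{proof}

At special points, subspaces can be replaced by linear maps, as in Greene's formula for weight enumerators~\cite{Greene1976}.

\begin{THM}\label{thm:special}
Let $(x,y)$ be a special point. For an $n$-element binary matroid $M$ of branch-width $k$, the value $T(M;x,y)$ can be computed in time $2^{O(k)}n^{O(1)}$.
\end{THM}
\begin{proof}
Let $Q=(x-1)(y-1)=2^j$; in particular $y\ne1$. Exactly $Q^{r(E)-r(S)}$ linear maps $f:\spn E\to\F^j$ vanish on $S$. So \eqref{eq:cluster} is equal to $\sum_f y^{\abs{\{e\in E:f(e)=0\}}}$.

Take a rooted branch-decomposition of width $O(k)$. For each node $X$ and each linear map $g:\partial X\to\F^j$, we store the sum of $y^{\abs{\{e\in X:f(e)=0\}}}$ over all linear extensions $f$ of $g$ to $\spn X$. Let $X$ have children $X_1,X_2$. A linear map on $\spn X$ is a pair of linear maps on $\spn{X_1}$ and $\spn{X_2}$ that agree on $\spn{X_1}\cap\spn{X_2}=\partial X_1\cap\partial X_2$. Taking $S_i=X_i$ in \eqref{eq:merge} gives $\partial X\subseteq\partial X_1+\partial X_2$, so the restrictions to $\partial X_1$ and $\partial X_2$ determine the restriction to $\partial X$. Hence each table is computed from $Q^{O(k)}$ pairs of entries.
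\end{proof}

\section{Matroids with an excluded minor}\label{sec:minor}

In this section $\M$ is a fixed proper minor-closed class of binary matroids, and all constants may depend on $\M$. We answer three questions, each with the help of the one before.
\begin{enumerate}[Q1:]
\item If $M(A)\in\M$, how many distinct columns can a submatrix of $A$ with $t$ rows have?
\item How many matroids of $\M$ have a given ground set of size $k$?
\item How large can $\pi(X)$ be in a matroid of $\M$ if $\lambda(X)\le k$?
\end{enumerate}

By the growth rate theorem of Geelen, Kung, and Whittle~\cite{GKW2009}, every simple matroid of rank $t$ in $\M$ has $O(t^2)$ elements.

\begin{PROP}[Q1]\label{prop:columns}
There is a constant $c$ such that if $M(A)\in\M$, then every submatrix of $A$ with $t\ge1$ rows has at most $ct^2$ distinct columns.
\end{PROP}
\begin{proof}
Removing a row or a column of $A$ contracts or deletes an element of $M(A)$. So a submatrix $A'$ with $t$ rows gives a matroid $M(A')\in\M$ of rank $t$. Its distinct nonzero columns form a simple restriction of this matroid.
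\end{proof}

For Q2 we use the following form of Haussler's packing lemma; see also Matou\v{s}ek~\cite[Section~5.3]{Matousek1999}.

\begin{LEM}[Haussler~\cite{Haussler1995}]\label{lem:packing}
For every $c$ there is $c'$ with the following property. Let $A$ be a binary matrix with $m$ rows and at least two columns, in which every submatrix with $t\ge1$ rows has at most $ct^2$ distinct columns. If any two columns of $A$ differ in at least $\delta\ge1$ positions, then $A$ has at most $c'(m/\delta)^2$ columns.
\end{LEM}

We describe each column by its difference from a nearby one, a standard way of counting in hereditary classes (compare~\cite{ABBM2011}).

\begin{PROP}[Q2]\label{prop:speed}
For $k\ge2$, at most $2^{O(k^{3/2}\log k)}$ matroids of $\M$ have a given ground set of size at most $k$.
\end{PROP}
\begin{proof}
Let $N(m,i)$ be the number of $m\times i$ matrices $A$ with $M(A)\in\M$. If $i\ge2$, then by Proposition~\ref{prop:columns} and Lemma~\ref{lem:packing}, two columns of such a matrix differ in at most $m\sqrt{c'/i}$ positions. The matrix is determined by the indices of these columns, the positions in which they differ, and the matrix left after removing one of them. Thus
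\[ N(m,i)\le i^2(m+1)^{m\sqrt{c'/i}}\,N(m,i-1).\]
Since $N(m,1)\le2^m$ and $\sum_{i\le k}i^{-1/2}\le2\sqrt k$, we get $N(m,i)\le2^{O(k^{3/2}\log k)}$ for all $m,i\le k$. There are at most $2^k$ ways to split the ground set into rows and columns.
\end{proof}

\begin{PROP}[Q3]\label{prop:states}
If $M\in\M$, $k\ge2$, and $\lambda(X)\le k$, then $\pi(X)\le2^{O(k^{3/2}\log k)}$.
\end{PROP}
\begin{proof}
Let $Y=E\setminus X$. Choose a basis $C$ of $M/X$ and extend it to a basis $C\cup D$ of $Y$, with $D$ disjoint from $C$. Then $\spn E=\spn X\oplus\spn C$ and $\spn Y=\partial X\oplus\spn C$. The projection $p:\spn E\to\spn X$ along $\spn C$ represents $M/C$ and maps $D$ onto a basis of $\partial X$. In particular $\abs D\le k$.

For $S\subseteq X$, let $M_S\in\M$ be the restriction of $M/(C\cup S)$ to $D$. A set $D'\subseteq D$ has sum zero in $M_S$ if and only if $\sum_{e\in D'}p(e)\in\spn S$. So $M_S$ determines $\spn S\cap\partial X$, and Proposition~\ref{prop:speed} applies.
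\end{proof}

Applying Lemma~\ref{lem:dp} to a branch-decomposition of width $O(k)$, we obtain the following.

\begin{THM}\label{thm:minor}
Let $\M$ be a proper minor-closed class of binary matroids. The Tutte polynomial of an $n$-element matroid in $\M$ of branch-width $k$ can be computed in time $2^{O(k^{3/2}\log k)}n^{O(1)}$.
\end{THM}

\section{Points with $y\notin\{-1,0,1\}$}\label{sec:generic}

We now turn to lower bounds. Let $\chi_d(Q)=\prod_{i=0}^{d-1}(Q-2^i)$. The next identity is a form of the critical theorem of Crapo and Rota~\cite{CR1970}. It shows that at a point which is not special, every subspace contributes with a nonzero coefficient.

\begin{LEM}\label{lem:subspaces}
Let $W=\spn E$ and $Q=(x-1)(y-1)$. Then
\[ (y-1)^{r(E)}\,T(M;x,y)=\sum_F\chi_{\dim W/F}(Q)\,y^{\abs{\{e\in E:e\in F\}}},\]
where $F$ ranges over all subspaces of $W$.
\end{LEM}
\begin{proof}
Write the power of $y$ as the sum of $(y-1)^{\abs S}$ over all $S\subseteq E$ with $\spn S\subseteq F$. By \eqref{eq:cluster}, it is enough to show that
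\[ \sum_{F\supseteq\spn S}\chi_{\dim W/F}(Q)=Q^{r(E)-r(S)}.\]
For $Q=2^j$, the right side counts the linear maps $W\to\F^j$ vanishing on $S$, and the left side counts them according to their kernel. Both sides are polynomials in $Q$, so they agree everywhere.
\end{proof}

\begin{PROP}\label{prop:generic}
Fix $s$ and a rational point $(x,y)$ that is not special and has $y\notin\{-1,0,1\}$. The satisfying assignments of an $s$-formula with $a^2$ variables can be counted in time $2^{O(a)}$ with an oracle for $T(\,\cdot\,;x,y)$. Every query is a binary matroid with an ordering of width at most $2a+s+1$.
\end{PROP}
\begin{proof}
Let $U$ be the space with a basis consisting of $e_1,\ldots,e_a$ and one vector $z_D$ for each clause $D$. Let $W=U\times\F^a\times\F^s$. A vector $(u,b,h)\in W$ is \emph{marked} if $u$ belongs to this basis. For a clause $D$, let $h_D\in\F^s$ be the vector whose $t$-th coordinate is the value of the variable that makes the $t$-th literal false. The following vectors are \emph{forbidden}:
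\begin{enumerate}[(F1)]
\item $(0,b,h)$ with $(b,h)\ne(0,0)$;
\item $(e_j,b,h)$ with $h\ne0$;
\item $(z_D,b,h)$ with $b\ne0$ or $h=h_D$;
\item $(z_D+e_{j(D,t)},b,h)$ with $b_{i(D,t)}\ne h_t$.
\end{enumerate}
Let $Z$ and $K$ be the sets of forbidden and marked vectors, respectively. Both have size $2^{O(a)}$, and together they span $W$. With $Q=(x-1)(y-1)$, put
\[ P(\xi,\eta)=\sum_F\chi_{\dim W/F}(Q)\,\xi^{\abs{Z\cap F}}\eta^{\abs{K\cap F}},\]
where $F$ ranges over the subspaces of $W$.

We claim that the coefficient of $\xi^0\eta^{\dim U}$ is $\chi_{a+s}(Q)$ times the number of satisfying assignments. A subspace $F$ avoiding (F1) projects injectively to $U$. It contains $\dim U$ marked vectors exactly when the projection is onto, that is, when $F$ is the graph of a linear map $f:U\to\F^a\times\F^s$. In that case $\dim W/F=a+s$. Avoiding (F2) means that $f(e_j)=(X_j,0)$, where $X_j$ is the $j$-th column of an $a\times a$ matrix $X$. Avoiding (F3) means that $f(z_D)=(0,h)$ for some $h\ne h_D$. Then $f(z_D+e_j)=(X_j,h)$, so avoiding (F4) means that $h_t=X_{i(D,t),j(D,t)}$ for all $t$. Thus $X$ determines $f$, and $X$ arises if and only if it satisfies every clause. This proves the claim.

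As the point is not special, $\chi_{a+s}(Q)\ne0$. So it remains to compute $P$. Let $M_{p,q}$ consist of $p$ copies of each vector of $Z$ and, in addition, $q$ copies of each vector of $K$. By Lemma~\ref{lem:subspaces},
\[ P(y^p,y^q)=(y-1)^{\dim W}\,T(M_{p,q};x,y).\]
The powers of $y$ are distinct, so we can interpolate $P$ from the values with $1\le p\le\abs Z+1$ and $1\le q\le\abs K+1$.

Finally, let $W_0=\spn{e_1,\ldots,e_a}\times\F^a\times\F^s$. We list first the elements in $W_0$ and then, clause by clause, the elements involving $z_D$. The boundary of each initial segment lies in $W_0+\spn{(z_D,0,0)}$ for a single clause $D$, so its dimension is at most $2a+s+1$.
\end{proof}

\section{Counting bases}\label{sec:bases}

When $y=1$, Lemma~\ref{lem:subspaces} gives no information about $T$, and we need a different construction. Fix $s\ge1$ and let $V=\F^k$. A \emph{test} is an $s$-tuple of vectors of $V$, not necessarily distinct. A subspace \emph{fails} a test if it contains all of its vectors. Suppose that we are given $m\ge1$ tests, numbered $1,\ldots,m$, and an integer $0\le d\le k$. Let $\nu(F)$ be the number of tests failed by $F$. We will recover the moments
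\[ \mu_h=\sum_{\dim F=d}\nu(F)^h\qquad(0\le h\le m)\]
from signed counts of nonsingular submatrices.

For a positive integer $L$, we define a matrix $A_L$ whose rows and columns are arranged in \emph{levels} $0,1,\ldots,Lm+1$. The levels $1,\ldots,Lm$ are \emph{inner}. They carry the list of tests repeated $L$ times. Each column has a \emph{value} in $V$, and each row has a \emph{functional} in $V^*$.
\begin{itemize}
\item Level $0$ has one column of value $v$ for each $v\in V$.
\item An inner level carrying the test $(v_1,\ldots,v_s)$ has $s$ \emph{groups} of columns and $s$ \emph{groups} of rows. Column group $j$ has one column $(j,\alpha)$ for each $\alpha\in\F^s$. This column has value $v_j$ and \emph{sign} $(-1)^{\alpha_1+\cdots+\alpha_j}$. Row group $t$ has one row $(t,\varphi,\beta)$ for each $\varphi\in V^*$ and $\beta\in\F^s$. This row has functional $\varphi$ and sign $(-1)^{\beta_t+\cdots+\beta_s}$.
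\item The last level has one row with functional $\varphi$ for each $\varphi\in V^*$.
\end{itemize}
The entry in a row with functional $\varphi$ and a column with value $v$ is
\[
\begin{cases}
 0&\text{if the column has a higher level than the row,}\\
 \varphi(v)&\text{if the column has a lower level than the row,}\\
 \varphi(v)+\alpha_t+\beta_j&\text{if they are $(t,\varphi,\beta)$ and $(j,\alpha)$ at the same level.}
\end{cases}
\]

\begin{LEM}\label{lem:width}
Order the elements of $M(A_L)$ by level, with columns before rows in each level. This ordering has width at most $k+2s$.
\end{LEM}
\begin{proof}
For an initial segment, the first matrix in \eqref{eq:lambda} is zero. The second is the sum of the matrix with entries $\varphi(v)$, which has rank at most $k$, and a matrix supported on a single level with entries $\alpha_t+\beta_j$. The matrix with entries $\alpha_t$ has at most $s$ distinct rows, and the matrix with entries $\beta_j$ has at most $s$ distinct columns.
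\end{proof}

A \emph{selection of order $h$} consists of $d$ columns of level $0$, $hs$ inner columns, $hs$ inner rows, and $d$ rows of the last level. It is \emph{nonsingular} if the corresponding submatrix of $A_L$ is. Its \emph{sign} is the product of the signs of its inner rows and columns. Let $\sigma(L,h)$ be the sum of the signs of all nonsingular selections of order $h$. A selection is \emph{complete} if at each inner level it meets either all $2s$ groups or none of them.

\begin{LEM}\label{lem:complete}
The nonsingular selections that are not complete contribute zero to $\sigma(L,h)$.
\end{LEM}
\begin{proof}
The bipartite graph joining row group $t$ to column group $j$ whenever $t\le j$ is connected. So a selection that is not complete has a level and indices $t\le j$ such that exactly one of row group $t$ and column group $j$ is met. Take the lexicographically first such triple. It depends only on which groups are met.

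Suppose that the column group is met. The bit $\alpha_t$ of a column $(j,\alpha)$ at this level affects no entry of the submatrix. By nonsingularity, the selected columns of this group remain distinct when that bit is erased. Choose the one that is lexicographically first after the erasure, and flip its bit $\alpha_t$. This preserves nonsingularity and reverses the sign. If the row group is met, we do the same with the bit $\beta_j$ of a row. We have defined a sign-reversing involution.
\end{proof}

A complete selection of order $h$ meets at most $h$ inner levels. If it meets exactly $h$, then it has one member in each group of these levels. The next lemma evaluates the contribution of such selections. Let
\[ \gamma=2^{d(k-d)}\left(\frac{\abs{\GL_d}}{d!}\right)^2
 \quad\text{and}\quad
 \kappa=(-1)^s\,2^{ks+s^2+\binom s2}.\]

\begin{LEM}\label{lem:test}
Fix inner levels $i_1<\cdots<i_h$. The signs of the complete nonsingular selections of order $h$ meeting all these levels add up to $\gamma\kappa^h$ times the number of $d$-dimensional subspaces of $V$ that fail the tests of all these levels.
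\end{LEM}
\begin{proof}
For $0\le g\le h$, a \emph{$g$-prefix} consists of $d$ columns of level $0$ and one member of each group of the levels $i_1,\ldots,i_g$. Its sign is defined as for a selection. Its matrix has $gs$ rows and $gs+d$ columns. Let $N$ be the null space of this matrix. For a vector $z$ indexed by the columns, let $\val(z)\in V$ be the corresponding linear combination of their values. We call the prefix \emph{regular} if $\dim N=d$ and $\val$ is injective on $N$. The \emph{state} of a regular prefix is the $d$-dimensional space $\val(N)$.

The rows of a prefix vanish on all later columns, and a later row with functional $\varphi$ takes the value $\varphi(\val(z))$ on $z$. So a dependence among the rows of a prefix persists in every extension, and so does a nonzero vector of $N$ with value zero. It follows that the prefixes of a regular prefix are regular. It also follows that a selection as in the statement is nonsingular if and only if its $h$-prefix is regular and its $d$ last functionals are independent on the state of that prefix.

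Consider a regular $g$-prefix with state $F$, where $g<h$, and let $(v_1,\ldots,v_s)$ be the test of level $i_{g+1}$. We claim that, for each $d$-dimensional space $F'$, the signs of the choices at this level that give a regular $(g+1)$-prefix with state $F'$ add up to
\begin{equation}\label{eq:step}
\begin{cases}
 \kappa&\text{if $v_1,\ldots,v_s\in F$ and $F'=F$,}\\
 0&\text{otherwise.}
\end{cases}
\end{equation}
A choice consists of columns $(j,\alpha^j)$ and rows $(t,\varphi_t,\beta^t)$ for $1\le j,t\le s$. Let $\Phi=(\varphi_1,\ldots,\varphi_s):V\to\F^s$, and let $G$ be the $s\times s$ matrix with $G_{tj}=\alpha^j_t+\beta^t_j$. The sign of the choice is
\[ \epsilon(G)=(-1)^{\sum_{t\le j}G_{tj}},\]
and each pair $(\Phi,G)$ comes from $2^{s^2}$ choices. Identifying the old null space with $F$, we see that the new null space is
\begin{equation}\label{eq:null}
 \Bigl\{(f,w)\in F\times\F^s:\ \Phi\Bigl(f+\sum_jw_jv_j\Bigr)+Gw=0\Bigr\},
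\end{equation}
and that $\val(f,w)=f+\sum_jw_jv_j$.

Suppose first that some $v_j$ is not in $F$. Choose $\psi\in V^*$ vanishing on $F$ such that $u=(\psi(v_1),\ldots,\psi(v_s))$ is nonzero, and let $t$ be the largest index with $u_t=1$. Add $\psi$ to $\varphi_t$, and add $u$ to row $t$ of $G$. The $t$-th equation in \eqref{eq:null} changes by
\[ \psi(f)+\sum_jw_j\psi(v_j)+\sum_ju_jw_j=0.\]
So this involution preserves the null space, and with it regularity and the state. It reverses the sign, because $\sum_{j\ge t}u_j=1$. Hence the sum is zero.

Now suppose that all $v_j$ are in $F$. After the substitution $f'=f+\sum_jw_jv_j$, the space \eqref{eq:null} becomes $\{(f',w)\in F\times\F^s:\Phi(f')=Gw\}$, with $\val(f',w)=f'$. If $G$ is singular, then $\val$ is not injective. If $G$ is nonsingular, then the new prefix is regular and has state $F$, whatever $\Phi$ is. So the sum is zero for $F'\ne F$, and for $F'=F$ it is $2^{ks+s^2}\theta_s$, where $\theta_s=\sum_{G\in\GL_s}\epsilon(G)$.

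We have $\epsilon(G)=(-1)^{\tr(JG)}$, where $J$ is the lower triangular matrix with all entries on and below the diagonal equal to $1$. Since $J$ is nonsingular, $\theta_s=\sum_{G\in\GL_s}(-1)^{\tr G}$. In this sum, fix the first $s-1$ columns of $G$ and let $H$ be the hyperplane they span. The last column contributes the factor $\sum_{z\notin H}(-1)^{z_s}$, which is $-2^{s-1}$ if $H=\{z:z_s=0\}$ and is zero otherwise. Thus $\theta_s=-2^{s-1}\theta_{s-1}$ with $\theta_0=1$, and $\theta_s=(-1)^s2^{\binom s2}$. This proves \eqref{eq:step}.

Each $d$-dimensional space $F$ is the state of $\abs{\GL_d}/d!$ regular $0$-prefixes. There are $2^{d(k-d)}\abs{\GL_d}/d!$ sets of $d$ functionals that are independent on $F$. The lemma follows by applying \eqref{eq:step} at each of the $h$ levels.
\end{proof}

Selections with several members in one group need not cancel. They meet fewer levels, however, and the repetitions of the list allow us to discard them.

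\begin{LEM}\label{lem:moment}
For each $h$, the number $\sigma(L,h)$ is a polynomial in $L\ge1$ of degree at most $h$. Its coefficient of $L^h$ is $\gamma\kappa^h\mu_h/h!$.
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:complete}, only complete selections matter. The contribution of those meeting exactly the inner levels $i_1<\cdots<i_g$, where $g\le h$, depends only on the sequence $(\tau_1,\ldots,\tau_g)$ of the numbers of their tests.

Let $g\ge1$, and let $b\le g-1$ be the number of indices $p$ with $\tau_p\ge\tau_{p+1}$. To choose levels with this sequence is to choose repetitions $1\le\ell_1\le\cdots\le\ell_g\le L$, with strict inequality at those $b$ indices. There are $\binom{L+g-1-b}{g}$ ways to do so. This is a polynomial in $L$ of degree $g$ with leading coefficient $1/g!$. For $g=0$ there is one choice.

So only $g=h$ contributes to the coefficient of $L^h$. A subspace $F$ fails all tests of exactly $\nu(F)^h$ sequences of length $h$, and Lemma~\ref{lem:test} completes the proof.
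\end{proof}

\begin{PROP}\label{prop:bases}
Fix $s$ and a rational number $x$. The satisfying assignments of an $s$-formula with $a^2$ variables can be counted in time $2^{O(a)}$ with an oracle for $T(\,\cdot\,;x,1)$. Every query is a binary matroid with an ordering of width at most $2a+2s+1$.
\end{PROP}
\begin{proof}
Let $V=\F^a\times\F^a$, so that $k=2a$, and let $d=a$. Let $e_1,\ldots,e_a$ be the standard basis of $\F^a$. We use two kinds of tests:
\begin{itemize}
\item for each nonzero $b\in\F^a$, the test $((0,b),\ldots,(0,b))$;
\item for each clause $D$ and all $b_1,\ldots,b_s\in\F^a$ such that, for every $t$, coordinate $i(D,t)$ of $b_t$ is the value making the $t$-th literal false, the test $((e_{j(D,1)},b_1),\ldots,(e_{j(D,s)},b_s))$.
\end{itemize}
There are $m=2^{O(a)}$ tests. An $a$-dimensional subspace fails no test of the first kind exactly when it is $\{(u,Xu):u\in\F^a\}$ for a matrix $X$. Such a subspace contains $(e_j,b)$ exactly when $b$ is column $j$ of $X$. So the satisfying assignments correspond bijectively to the $a$-dimensional subspaces with $\nu(F)=0$.

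Since $\nu$ takes values in $\{0,\ldots,m\}$, the number of these subspaces is obtained from $\mu_0,\ldots,\mu_m$ by solving a Vandermonde system. By Lemma~\ref{lem:moment}, these moments are obtained by interpolation from the numbers $\sigma(L,h)$ with $1\le L\le m+1$ and $0\le h\le m$.

To compute $\sigma(L,h)$, partition the ground set $E$ of $M(A_L)$ into six sets $E_1,\ldots,E_6$: the columns of level $0$, the rows of the last level, the inner columns of each sign, and the inner rows of each sign. Nonsingular submatrices correspond to bases $B$. The numbers $\abs{B\cap E_i}$ determine whether the submatrix is a selection of order $h$, and if so, its sign. So it suffices to count the bases with each list of intersection sizes.

Replace every element of $E_i$ by $p_i\ge1$ consecutive copies. This increases the width of the ordering in Lemma~\ref{lem:width} by at most $1$. The Tutte polynomial of the resulting matroid at $(x,1)$ is
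\[ \sum_I(x-1)^{r(E)-\abs I}\prod_{i=1}^6p_i^{\abs{I\cap E_i}},\]
where $I$ ranges over the independent sets of $M(A_L)$. We interpolate this polynomial in $p_1,\ldots,p_6$ from its values on $\{1,\ldots,\abs E+1\}^6$. Its coefficients of total degree $r(E)$ are the required numbers of bases. Since $\abs E=2^{O(a)}$, all matroids, linear systems and numbers in the reduction have descriptions of length $2^{O(a)}$.
\end{proof}

\section{Bounds at all points}\label{sec:all}

Up to duality, the two reductions cover every point that is not special.

\begin{THM}\label{thm:main}
Let $(x,y)$ be a rational point that is not special. Consider the problem of computing $T(M;x,y)$ for an $n$-element binary matroid $M$ given with an ordering of width at most $k$.
\begin{enumerate}[(i)]
\item Unless ETH fails, it cannot be solved in time $2^{o(k^2)}n^{O(1)}$.
\item Unless SETH fails, it cannot be solved in time $2^{(1/4-\varepsilon)k^2}n^{O(1)}$ for any $\varepsilon>0$.
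\end{enumerate}
\end{THM}
\begin{proof}
If both $x$ and $y$ were in $\{-1,0\}$, then $(x-1)(y-1)$ would be $1$, $2$ or $4$. So by duality we may assume that $y\notin\{-1,0\}$. Then Proposition~\ref{prop:generic} applies if $y\ne1$, and Proposition~\ref{prop:bases} applies if $y=1$.

Fix $s$ and take an $s$-formula with $N$ variables. Let $a=\lceil\sqrt N\rceil$, and add unused variables to reach $a^2$. We can decide satisfiability in time $2^{O(\sqrt N)}$, using $2^{O(\sqrt N)}$ evaluations with
\[ n=2^{O(\sqrt N)}\quad\text{and}\quad k=2a+2s+1,\]
so that $k^2/4=N+O(\sqrt N)$. An algorithm as in (i) would therefore decide $3$-formulas in time $2^{o(N)}$. In (ii) we may assume that $\varepsilon<1/4$. Such an algorithm would decide $s$-formulas in time $2^{(1-4\varepsilon)N+O(\sqrt N)}$ for every fixed $s$, with $\varepsilon$ independent of $s$.
\end{proof}

Both reductions count the satisfying assignments, so the counting versions of the two hypotheses are enough. Theorems~\ref{thm:special}, \ref{thm:minor}, and~\ref{thm:main} combine into a dichotomy.

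\begin{THM}\label{thm:dichotomy}
Assume ETH. Let $\M$ be a minor-closed class of binary matroids and let $(x,y)$ be a rational point. Then $T(M;x,y)$ can be computed in time $2^{o(k^2)}n^{O(1)}$ for the $n$-element matroids $M\in\M$ of branch-width $k$ if and only if $\M$ is proper or $(x,y)$ is special.
\end{THM}

\section{Conclusions}

The lower bound for bases can be restated for graphs. By \eqref{eq:lambda}, the function $\lambda$ of $M(A)$ is the cut-rank function of the bipartite graph with biadjacency matrix $A$, as observed by Oum~\cite{Oum2005}. A square binary matrix is nonsingular exactly when its bipartite graph has an odd number of perfect matchings. So under ETH, the induced subgraphs with an odd number of perfect matchings in a bipartite graph of rank-width $k$ cannot be counted in time $2^{o(k^2)}n^{O(1)}$.

Two quantitative questions are left open. Under SETH, the best coefficient of $k^2$ at a point that is not special is $1/4$ for orderings, but for branch-decompositions we have only placed it between $1/4$ and $1/2$. Also, we have no reason to think that the exponent in Theorem~\ref{thm:minor} is optimal. Any improvement of Proposition~\ref{prop:speed} carries over to the running time, and the results for graphs~\cite{MN2023} suggest $O(k\log k)$ as the target.

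\end{document}
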